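# Bulk correlators in non-critical superstrings with any number of spinor emission vertices

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compute the bulk correlators of the massless states of the non-critical $N=1$ superstring on the sphere, for any number of Neveu–Schwarz and Ramond vertices and any assignment of chiralities. A ground ring identity reduces the holomorphic integrand, up to a total derivative, to a case in which all picture-changing operators combine into one determinant. The remaining integral is done by a change of variables, with no assumption on poles or asymptotic behaviour. The result proves the factorized formula conjectured for mixed correlators at every non-negative integer power of the cosmological constant. It also gives, for these amplitudes, the decoupling of the two Fermi seas of the type 0B matrix model.

---

The matrix model proposed for the two-dimensional type 0B string [1,2] has two Fermi seas, which do not communicate in perturbation theory. In the continuum this requires that, once leg factors are removed, an amplitude be unchanged when an even number of Neveu–Schwarz (NS) vertices is replaced by Ramond (R) vertices. The property is far from manifest on the world sheet [3,4].

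The natural place to test it is the set of bulk, or resonant, amplitudes, which the zero mode integration [5] reduces to free field integrals. In the NS sector these are known for any number of points [6,7]. Di Francesco and Kutasov [6] also computed low-point Ramond amplitudes and put forward the general pattern. Dalmazi and Abdalla [8] reached five points, inferring one of the integrals from its residues and asymptotics. They left open the correlators with more than four spinor vertices and those with insertions of the cosmological term.

Since then the exact structure constants [9] have given the three-point amplitudes. The four-point amplitude has been checked numerically in [3], where the relation between the two sectors is assumed. Four-point numbers with Ramond insertions and one degenerate field have been obtained in minimal supergravity [10]. To our knowledge there is no derivation for an arbitrary number of Ramond vertices, and this letter supplies one.

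We use the ground ring [11]. Its action on tachyons was turned into recursion relations for the bosonic string in [12]. Its fermionic generators were found in [13] and applied to the type 0B theory in [2]. The new steps are the evaluation of arbitrarily many picture-changing operators, a holomorphic reduction of mixed correlators to the bosonic integrand, and a vanishing proof for the other chirality sectors.

We consider super Liouville theory $(\phi,\psi)$ coupled to a matter superfield $(X,\chi)$ with $\hat c_M=1-8\alpha_0^2$. We take $\alpha_0\le0$ and set

$$Q=2\sqrt{1+\alpha_0^2},\qquad \alpha_\pm=-\tfrac12Q\pm|\alpha_0|,\qquad \alpha_+\alpha_-=1 .\tag{1}$$

Only holomorphic parts will be written. In the variables

$$X^\pm=\alpha_\mp(\phi\pm iX),\qquad \alpha_\mp(\psi\pm i\chi)=\sqrt2\,e^{\pm ih}\tag{2}$$

the free theory does not depend on $\alpha_0$. The propagators are $\langle X^+(z)X^-(0)\rangle=-2\ln z$ and $\langle h(z)h(0)\rangle=-\ln z$, and the supercurrent is

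$$G=\frac{i}{\sqrt2}\left(e^{ih}\partial X^-+e^{-ih}\partial X^+-2\partial e^{ih}-2\partial e^{-ih}\right).\tag{3}$$

The superghosts are bosonized with $\eta,\xi,\sigma$, where $\gamma=\eta e^\sigma$ and $\langle\sigma(z)\sigma(0)\rangle=-\ln z$ [14]. The picture-changing operator is $\mathcal X=\{Q_B,\xi\}=e^\sigma G+\text{(pure ghost terms)}$, and $\mathcal X_0$ is its zero mode. Cocycles are omitted, and $\doteq$ denotes equality up to a phase.

We write plane waves as

$$E_{l,p}=e^{lX^++pX^-}=e^{ikX+\beta\phi},\qquad m=\tfrac12(\beta^2-k^2)=2lp .\tag{4}$$

The weight of $E_{l,p}$ is $\frac12-2(l-\frac12)(p-\frac12)$, so the mass shell has two branches. *Right movers* ($k\ge\alpha_0$) have $(l,p)=(m,\frac12)$, and *left movers* ($k\le\alpha_0$) have $(l,p)=(\frac12,m)$. The scalar (NS) and spinor (R) emission vertices are

$$\begin{aligned}
T^{(-1)}_m&=c\,e^{-\sigma}E_{l,p},\\
T^{(0)}_m&=\mathcal X_0T^{(-1)}_m\doteq\left[\sqrt2\,c\,(l\,e^{ih}+p\,e^{-ih})+\zeta\gamma\right]E_{l,p},\\
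V_m&=c\,e^{-\sigma/2\pm ih/2}E_{l,p}.
\end{aligned}\tag{5}$$

Here $\zeta$ is a constant, and the upper sign belongs to right movers. We put $\Delta(x)=\Gamma(x)/\Gamma(1-x)$ and

$$\hat m=m+\tfrac12\quad\text{(NS)},\qquad \hat m=m\quad\text{(R)}.$$

Integration over the zero modes gives the $N$-point correlator, $N\ge3$, as

$$\mathcal A_N=\Gamma(-s)\left(\frac\mu\pi\right)^sA_{N+s},\qquad \sum k_i=2\alpha_0,\qquad \sum\beta_i+\alpha_+s=-Q,\tag{6}$$

with a phase absorbed in $\mu$. This formula defines the residues of $\mathcal A_N$ at $s=0,1,2,\dots$. The bulk amplitude $A_{N+s}$ is a free field correlator containing $s$ extra right-moving scalars with $m=\alpha_+^2/2$. It is therefore enough to find $A_N$ for all $N$, with the conservation laws

$$\sum l_i=\sum p_i=1.\tag{7}$$

To define $A_N$, fix three vertices $W_1,W_2,W_N$ at $0,1,\infty$. The others are integrated, with $U_j=b_{-1}T^{(0)}_{m_j}$ or $b_{-1}V_{m_j}$. Powers of $\mathcal X_0$ act on the fixed vertices to make the total picture $-2$. Then

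$$A_N=\int|\Omega|^2,\qquad \Omega=\Big\langle W_N(\infty)W_2(1)W_1(0)\prod_{j=3}^{N-1}U_j(z_j)\Big\rangle\,dz_3\cdots dz_{N-1},\tag{8}$$

where $|dz|^2=d\,\mathrm{Re}z\;d\,\mathrm{Im}z$.

The form $\Omega$ is a product of powers of the $z_{ij}=z_i-z_j$ times a rational form. When the points of a subset $I$ collide at a scale $\tau$, it behaves as $\tau^{\lambda_I+j/2}d\tau/\tau$ with $j$ an integer and

$$\lambda_I=-2\left(l_I-\tfrac12\right)\left(p_I-\tfrac12\right),\qquad l_I=\sum_{i\in I}l_i,\quad p_I=\sum_{i\in I}p_i .\tag{9}$$

We call the channel $I$ *generic* if $\lambda_I$ is a non-constant function of the independent momenta. We work at real momenta for which $2\lambda_I\notin\mathbb Z$ in all generic channels, and extend the results meromorphically.

As usual, the integrals are defined by analytic continuation in the exponents of the $z_{ij}$. A generic channel then produces neither a singularity nor a boundary term in Stokes' theorem [15]. We write $\Omega\simeq\Omega'$ when two forms agree up to a phase and a term $dH$, where $H$ is the same product of powers times a rational form with poles only at coincident points. If all channels are generic, such forms give the same amplitude. Moving $\mathcal X_0$ from one fixed vertex to another is an equivalence of this kind, by the BRST argument of [14].

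We can now state the result. Let there be $2\rho$ spinor vertices, $n_+$ right movers and $n_-$ left movers.

*If $n_-=1$, label the left mover by $N$. By (7), $m_N=(3-N)/2$. The amplitude vanishes unless $\hat m_N=-L$ is an integer, and in that case*

$$\boxed{\;A_N=-2\left(-\frac12\right)^{\rho}\left(\frac\pi2\right)^{N-3}(N-3)!\;\frac{(-1)^L}{(L!)^2}\;\prod_{i=1}^{N-1}\Delta(\hat m_i)\;}\tag{10}$$

*If $n_+\ge2$ and $n_-\ge2$, then, with a canonical picture flowing between the left and the right movers,*

$$A_N=0.\tag{11}$$

These statements cover all cases. The sector $n_+=1$ follows from (10) by $X^+\leftrightarrow X^-$, $h\to-h$, and (7) excludes $n_\pm=0$.

We begin with $n_-=1$ and put $n=N-1$, so that $m_1+\dots+m_n=\frac12$. Each channel is a set $I$ of right movers with $2\le|I|\le n-1$. Its exponent is $\lambda_I=(|I|-1)(\frac12-\sum_Im_i)$, so all channels are generic.

The selection rule comes from the sum of the $\sigma$ and $h$ charges. This sum is even for $\mathcal X$ and for a right-moving spinor, and odd for all other vertices. The total must be $-2$, so the number of right-moving scalars is odd, say $2q+1$. Since the number of spinors is even, this is equivalent to $\hat m_N\in\mathbb Z$. The number of right-moving spinors is $r=n-2q-1$.

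We choose $W_1$ to be a right-moving $T^{(-1)}$, and $W_2$ a right-moving $T^{(0)}$ or $V$. The vertex $W_N$ is then the left-moving $T^{(-1)}$ or $V$, acted on by $\mathcal X_0^{\lfloor r/2\rfloor}$.

The only integral we shall need is the bosonic one,

$$\int|\omega_a|^2=\frac{\pi^{n-2}}{(n-2)!}\prod_{i=1}^n\Delta(a_i),\qquad \omega_a=\prod_{i<j\le n}z_{ij}^{-a_i-a_j}\,dz_3\cdots dz_n,\qquad\sum_{i=1}^na_i=1.\tag{12}$$

This formula is known from [6]. We give a direct proof, because its method is used again at the end of the letter.

Let $P(y)=\prod_{i=1}^n(y-z_i)$, $u_i=1/P'(z_i)$ and $t_i=-u_i/u_1$. The residues of $y^j/P(y)$ sum to zero for $0\le j\le n-2$. With $z_1=0$ this reads

$$\sum_{i=2}^nt_i=1,\qquad \sum_{i=2}^nt_iz_i^j=0\quad(1\le j\le n-2).\tag{13}$$

Conversely, these linear equations determine the $t_i$ from the $z_i$. Differentiating them at fixed $z_2=1$ gives

$$\sum_{i\ge3}(z_i^j-1)\,dt_i=-j\sum_{i\ge3}t_iz_i^{j-1}dz_i .$$

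Both determinants are of Vandermonde type, and $\prod_{i\ge3}(1-z_i)^{-1}=-u_1t_2$. Hence $dt_3\cdots dt_n=\pm(n-2)!\,u_1t_2\cdots t_n\,dz_3\cdots dz_n$. Since $\omega_a\doteq\prod_i u_i^{a_i}\,dz_3\cdots dz_n$, we find

$$\omega_a\doteq\frac1{(n-2)!}\prod_{i=2}^nt_i^{a_i-1}\,dt_3\cdots dt_n .\tag{14}$$

The map $z\mapsto t$ has degree $(n-2)!$, as is known from the study of polynomial maps and of differentials with prescribed residues [16]. To see this, suppose no partial sum of $t_2,\dots,t_n$ vanishes, and regard the last $n-2$ equations in (13) as equations for $(z_2:\dots:z_n)\in\mathbb{CP}^{n-2}$. In any solution the coordinates are distinct and non-zero. Otherwise they would take at most $n-2$ distinct non-zero values, and (13) would force the sum of the $t_i$ belonging to each such value to vanish. The Jacobian above shows that every solution is simple, so Bézout's theorem gives $(n-2)!$ solutions.

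The left side of (12) is therefore $1/(n-2)!$ times $\int\prod|t_i|^{2a_i-2}$. This integral converges when all $a_i>0$. Iterating

$$\int d^2t\,|t|^{2a-2}|1-t|^{2b-2}=\pi\Delta(a)\Delta(b)\Delta(1-a-b)$$

gives (12).

The simplest superstring correlators are those with $q=0$, in which all right movers but the first are spinors. They need $\nu=\lfloor(n-1)/2\rfloor$ picture-changing operators, which we place for the moment at arbitrary points $y_1,\dots,y_\nu$.

The vertices carry total $h$ charge $\nu$. Each $\mathcal X$ must therefore contribute its only term of charge $-1$, namely $\frac i{\sqrt2}e^\sigma(e^{-ih}\partial X^+-2\partial e^{-ih})$. The field $X^+$ has no self-contraction, so $\partial X^+(y)$ may be replaced by $-P'(y)/P(y)$. Up to a phase, each $\mathcal X$ thus acts on the $h$ correlator as

$$\frac1{\sqrt2}\left(2\partial_y+\frac{P'}{P}\right)=\frac1{\sqrt2}\,P^{-1/2}\,2\partial_y\,P^{1/2}.\tag{15}$$

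Let $D=\det(y_a^{\,j})$, with $a=1,\dots,\nu$ and $j=0,\dots,\nu-1$. The $h$ and $\sigma$ correlators are

$$\begin{aligned}
C_h&\doteq D\prod_a\left(\frac{y_a}{P(y_a)}\right)^{1/2}\prod_{2\le i<j\le n}z_{ij}^{1/4},\\
C_\sigma&\doteq D^{-1}\prod_a\big(y_aP(y_a)\big)^{1/2}\prod_{i=2}^nz_i^{-1/2}\prod_{2\le i<j\le n}z_{ij}^{-1/4}.
\end{aligned}\tag{16}$$

After multiplication by $\prod_aP(y_a)^{1/2}$, the $y$ dependence of $C_h$ is $\det(y_a^{\,j+1/2})$. The derivatives in (15) then give

$$\prod_a(2\partial_{y_a})\det\big(y_a^{\,j+1/2}\big)=(2\nu-1)!!\;D\prod_ay_a^{-1/2}.$$

The remaining factors $P(y_a)^{-1/2}$ and $C_\sigma$ cancel all dependence on the $y_a$. The contour integrals that define $\mathcal X_0^\nu$ at infinity are therefore trivial. Including the factor $\prod z_{ij}^{-m_i-m_j}$ from the plane waves, we obtain

$$\Omega\doteq2^{-\nu/2}\,(2\nu-1)!!\;\omega_{\hat m}\qquad(q=0).\tag{17}$$

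For this family the superstring integrand is a constant multiple of the bosonic one.

The central step is to reduce the general case to (17). We use the ground ring generator of [13,2], which in our variables is

$$x=x_0+c\,x_1,\qquad x_0=e^{-\sigma/2-ih/2}E_{-1/2,0},\qquad x_1\doteq\tfrac1{\sqrt2}\,\partial\xi\,e^{-3\sigma/2+ih/2}E_{-1/2,0}.\tag{18}$$

It is BRST invariant, with weight zero, ghost number zero and picture $-\frac12$. The product of $x_0(w)$ or $x_1(w)$ with $O\,E_{l,p}(0)$ starts at the following power of $w$:

| $O$ | $e^{-\sigma/2+ih/2}$ | $e^{ih}$ | $e^{-ih}$ | $\gamma$ |
|---|---|---|---|---|
| $x_0$ | $p-\frac12$ | $p-\frac12$ | $p+\frac12$ | $p+\frac12$ |
| $x_1$ | $p-\frac12$ | $p+\frac12$ | $p-\frac12$ | $p-\frac12$ |

For right movers $p=\frac12$. Both $x$ and $b_{-1}x=x_1$ are then regular and single valued near $V$, $T^{(0)}$ and their integrated versions. At coincident points

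$$x\cdot V_m\doteq T^{(-1)}_{m-1/2},\qquad x\cdot T^{(0)}_m\doteq\sqrt2\,\left(m-\tfrac12\right)V_{m-1/2}.\tag{19}$$

The first relation is immediate. The second contains a relative sign, which can be fixed without cocycles. For arbitrary $(l,p)$ the table gives

$$x(w)T^{(0)}(0)\doteq\sqrt2\,(l+\kappa)\,w^{p-1/2}\,c\,e^{-\sigma/2+ih/2}E_{l-1/2,p}+\dots$$

with a constant $\kappa$. At $l=\frac12$ the left side is BRST invariant for every $p$. The operator on the right is annihilated by $b_0$ and has weight $p-\frac12$, so it is not invariant when $p\ne\frac12$. Hence $\kappa=-\frac12$.

We now show that $x$ can be moved between right movers. Let the vertices $1,\dots,n$ all be of type $V$ or $T^{(0)}$. Insert $x(w)+dw\,b_{-1}x(w)$, and replace each integrated vertex by $W_j+dz_j\,b_{-1}W_j$. Since $\{Q_B,b_{-1}\}=L_{-1}$, the resulting correlator $\Theta$ is a closed $(N-3)$-form in $(w,z_3,\dots,z_n)$.

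By the table, $\Theta$ has no singularity at finite $w$. It grows at most like a power, so it is a polynomial in $w$. Write $\Theta=\Theta_0(w)+dw\wedge\Theta_1(w)$ and $H=\int_0^w\Theta_1(w')\,dw'$. Then $H$ is again a polynomial in $w$, and $d\Theta=0$ gives

$$\Theta=\Theta_0(0)+dH .$$

Restrict this identity to $w=z_j$. Because $b_{-1}$ acts as a derivation on regular products, the left side becomes the correlator with $W_j$ replaced by $x\cdot W_j$. Thus

$$\Omega(x\cdot W_1,\dots,W_j,\dots)\simeq\Omega(W_1,\dots,x\cdot W_j,\dots),\qquad 2\le j\le n .\tag{20}$$

Suppose $q>0$, and choose two right-moving scalars $j,j'\ne1$. We make three moves.

1. Write $T^{(-1)}_{m_1}\doteq x\cdot V_{m_1+1/2}$ and move $x$ to $j$.
2. Write $V_{m_1+1/2}\doteq x\cdot T^{(0)}_{m_1+1}/(\sqrt2\,\hat m_1)$ and move $x$ to $j'$.
3. Write $T^{(0)}_{m_1+1}=\mathcal X_0T^{(-1)}_{m_1+1}$ and move $\mathcal X_0$ to infinity.

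By (19) and (20),

$$\Omega\simeq\sqrt2\;\frac{(\hat m_j-1)(\hat m_{j'}-1)}{\hat m_1}\;\Omega' .\tag{21}$$

In $\Omega'$ the vertices $j,j'$ are spinors with labels $\hat m_j-1$ and $\hat m_{j'}-1$, and the first vertex is a scalar with label $\hat m_1+1$. After $q$ such steps we reach (17). Using $\nu=q+\lfloor r/2\rfloor$, we get

$$\Omega\simeq2^{-\lfloor r/2\rfloor/2}\,(2\nu-1)!!\,\prod_{i=1}^n\frac{\Gamma(\hat m_i)}{\Gamma(a_i)}\;\omega_a .\tag{22}$$

Here $a_1=\hat m_1+q$, $a_i=\hat m_i-1$ for the other scalars, and $a_i=\hat m_i$ for the spinors. These labels satisfy $\sum a_i=1$.

We insert (22) in (8) and use (12). Since $\Delta(x)=\Gamma(x)^2\sin(\pi x)/\pi$, and the integers $\hat m_i-a_i$ add up to $q$,

$$A_N=(-1)^q\,2^{-\lfloor r/2\rfloor}\,\frac{\big((2\nu-1)!!\big)^2}{(n-2)!}\,\pi^{n-2}\prod_{i=1}^n\Delta(\hat m_i).\tag{23}$$

For both parities of $n$ one has

$$L=\Big\lfloor\frac{n-2}2\Big\rfloor=q+\rho-1,\qquad (2\nu-1)!!=\frac{(n-2)!}{2^LL!},\qquad 2L+\lfloor r/2\rfloor=n-3+\rho .$$

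These identities turn (23) into (10), which is thereby proved. For example, the first non-vanishing amplitude with six spinors has one right-moving scalar and equals $\frac{3\pi^4}{32}\Delta(m_1+\frac12)\prod_{i=2}^6\Delta(m_i)$.

We turn to (11), with $n_\pm\ge2$. The sum $l_I$ is constant only if $I$ contains all or none of the right movers. Likewise $p_I$ is constant only if $I$ contains all or none of the left movers. For $2\le|I|\le N-2$ neither sum is identically $\frac12$. So exactly one channel is not generic: the one separating the left movers from the right movers. There

$$\lambda=\tfrac12(n_+-1)(n_--1)>0.\tag{24}$$

We take vertices $1$ and $N$ to be right movers and vertex $2$ to be a left mover, each of type $T^{(-1)}$ or $V$. We act with $\mathcal X_0$ on $W_2$ until the left movers have total picture $-1$ or $-\frac12$, and put the remaining $\mathcal X_0$ on $W_N$. This is the picture assignment meant in (11).

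In these two pictures every state produced by the collision of the left movers has $L_0\ge\lambda$. Hence $\Omega=O(\tau^\lambda)\,d\tau/\tau$ in that channel, and it causes no divergence. Both $A_N$ and the integrals of $\Omega$ over real ordered regions are thus regular at the momenta considered.

We may therefore apply the Kawai–Lewellen–Tye factorization [17]. It writes $\int|\Omega|^2$ as a finite sum of products of two real ordered integrals, with coefficients polynomial in sines of the exponents. In the first factor, all integrated points can be placed in any one chosen interval between the fixed points. We choose the negative axis. It is then enough to prove

$$\int_C\Omega=0\tag{25}$$

for each ordering $C$ of $z_3,\dots,z_{N-1}$ on $(-\infty,0)$.

By (19), $W_1$ is a multiple of $x\cdot W_1'$, where $W_1'$ is $V_{m_1+1/2}$ or $T^{(0)}_{m_1+1/2}$. Construct the closed form $\Theta$ from $x(w)$ and $W'_1$ as before. It is no longer polynomial in $w$. It is still regular at $w=0$, where it restricts to a non-zero multiple of $\Omega$.

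Apply Stokes' theorem to $\Theta$ on the region $C\times\{0<w<1\}$. Each face of its compactification divides the cyclically ordered points into two arcs. Label the face by the arc $I$ that does not contain $w$. Then $I$ is an interval of the list

$$2,\quad N,\quad(\text{integrated points}),\quad1$$

with $2\le|I|\le N-1$. Its exponent is given by (9), with $m_1$ shifted by $\frac12$. The possibilities are as follows.

- $I$ contains only one kind of mover. It cannot contain all of that kind, since $N$ separates $2$ from the other left movers, and a left mover separates $N$ from $1$. One factor in (9) is a non-zero constant and the other is non-constant.
- $I$ contains some, but not all, movers of each kind. Both factors are non-constant.
- $I$ contains all right movers. It then omits only vertex $2$, so $l_I=1$ and $p_I=1-m_2$.
- $I$ contains all left movers and some, but not all, right movers. Then $l_I$ is non-constant and $p_I=1-j/2$, where $j$ is the number of omitted vertices.

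Every face is thus generic, except the last case with $j=1$, which is the face $w=0$. Stokes' theorem says that the integral over this face vanishes. This is (25), and (11) follows. In particular, the four-spinor amplitude with two movers of each kind, whose integral does not converge [8], is zero by continuation.

We can now restore the cosmological constant. In (10) and (11), set $s$ of the right-moving scalar labels equal to $\alpha_+^2/2$. For irrational $\alpha_+^2$ no generic channel becomes singular, and other values are reached by continuity.

With one left mover, $m_N=-(N+s-3)/2$. Let $s$ differ by $\delta$ from a non-negative integer at which $\hat m_N=-L$. Then $\Delta(\hat m_N)\sim-2(-1)^L/[(L!)^2\delta]$. Comparing with the pole of $\Gamma(-s)$ in (6), we find

$$\mathcal A_N=-\left(-\frac12\right)^\rho\left(\frac\pi2\right)^{N-3}\prod_{i=1}^N\Delta(\hat m_i)\;\frac{\partial^{N-3}}{\partial\tilde\mu^{N-3}}\,\tilde\mu^{\,s+N-3},\qquad \tilde\mu=-\frac\mu2\,\Delta\!\left(\frac{1+\alpha_+^2}2\right).\tag{26}$$

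The meaning of (26) is that both sides have the same residue at every $s=0,1,2,\dots$. When $\hat m_N$ is not an integer, both residues vanish. This is the formula conjectured in eq. (19) of [8], now for all $N$ and $\rho$ and with its normalization. With two or more left movers, the residues vanish whenever $n_++s\ge2$.

To compare with the matrix model, rescale the closed string vertices as

$$\hat T=\frac{T}{\Delta(m+\frac12)},\qquad \hat V=\frac{\sqrt2\,V}{i\,\Delta(m)} .\tag{27}$$

The residues then do not depend on which right movers are spinors, provided their number has the parity required by the last leg. Now use the combinations $\hat T+\epsilon_i\hat V$, with $\epsilon_i=\pm1$, for the right movers. Summing over the choices of spinors gives the factor

$$\tfrac12\Big[\prod_i(1+\epsilon_i)\pm\prod_i(1-\epsilon_i)\Big],\tag{28}$$

with the upper sign when the last leg is a scalar. It vanishes unless all $\epsilon_i$ are equal. This is the decoupling of the two Fermi seas, at every multiplicity and every resonance.

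Finally, we evaluate the five-point integral that was inferred in [8]. In the labelling of that paper $m_2=\frac12-m_3-m_4-m_5$. Put

$$K=z^{2m_4-1}w^{2m_5-1}(1-z)^{-m_3-m_4}(1-w)^{-m_3-m_5}(z-w)^{-m_4-m_5}\,dz\,dw .$$

The integral in question is $I_1=\int|wK/(z-w)|^2$. The form for two spinors and three scalars is $\Omega=K\,(m_4w+m_5z)/(z-w)$, so

$$(m_4+m_5)\,\frac{wK}{z-w}=\Omega-m_5K .$$

After a Möbius transformation, $K$ is $\omega_{a'}$ with $a'=(m_2+\frac12,m_3,m_4,m_5)$. By (22), $\Omega$ is equivalent to a multiple of $\omega_a$, with all $a_i-a_i'\in\mathbb Z+\frac12$.

The cross term $\int\omega_a\overline{\omega_{a'}}$ vanishes. Indeed, $\omega_a/\omega_{a'}$ is a rational function of the $z_i$ whose square is, up to sign, a product of odd powers of the $t_i$. Its sum over the sheets of $z\mapsto t$ is single valued. It is also locally a constant multiple of a square root that changes sign around $t_2=0$, so it is zero. This proves the vanishing in the region $a_i+a_i'>0$, where the integral converges, and hence everywhere. Equations (10) and (12) now give

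$$I_1=\frac{\pi^2}{2(m_4+m_5)^2}\left[m_5^2\,\Delta(m_2+\tfrac12)\prod_{i=3}^5\Delta(m_i)-\Delta(m_2)\prod_{i=3}^5\Delta(m_i+\tfrac12)\right].\tag{29}$$

This establishes eq. (35) of [8] with two corrections. The coefficient $m_5$ there should be $m_5^2$, and there is an overall factor $\frac12$. The authors of [8] had noticed discrepancies by factors of $\frac12$.

The value $m_5=0$ gives an independent check. There $I_1$ reduces to two successive beta integrals,

$$I_1=\pi^2\Delta(1-m_3)\Delta(-m_4)\Delta(m_3+m_4)\Delta(2m_2)\Delta(2m_3)\Delta(2m_4).$$

The duplication formula $\Delta(2x)=2^{4x-1}\Delta(x)\Delta(x+\frac12)$ shows that this agrees with (29), including the sign and the factor $\frac12$.

Equations (10) and (11) determine the bulk amplitudes of massless states on the sphere at generic momenta. Each scalar leg contributes $\Delta(m+\frac12)$ and each spinor leg $\Delta(m)$, however many spinors are present. We have not proved (26) for non-integer $s$, where the correlators of the interacting super Liouville theory are needed, and we have not considered higher genus. The residues found here are conditions that any tree-level formula for general $s$ must satisfy.
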